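\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\der}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\dw}{\delta W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of size estimates in the complex case]{Size estimates for the complex EIT problem with one measurement: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse boundary problems, size estimates, unique continuation, porosity}
\subjclass[2020]{Primary 35R30; Secondary 35B60}

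\begin{abstract}
We give a short proof of the estimates of Beretta, Francini and Vessella for the volume of a measurable inclusion in a body with complex admittivity. The inclusion may reach the boundary. The proof rests on one local fact, obtained by counting cubes: the set where the gradient of a solution is smaller than $t$ has measure at most $Ct^\alpha$. This fact passes by itself from a cube to its neighbours, and so it replaces Muckenhoupt weights, the three spheres inequality and the Lipschitz propagation of smallness. No result on unique continuation is assumed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Electrical impedance tomography (EIT) probes a body $\om\subset\RR^n$, $n\geq2$, by applying a current at its surface and recording the voltage there. For alternating currents the body is described by a complex admittivity $\gamma=\sigma+i\epsilon$. If a region $D$, for instance damaged tissue, differs from the material around it, then
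\[
\gamma=\gamma_0\chi_{\om\setminus D}+\gamma_1\chi_D .
\]
A given current requires a power $W_1$ when $D$ is present and a power $W_0$ when it is absent. The problem is to bound the volume $|D|$ by means of the power gap $\dw=W_1-W_0$.

For real conductivities such bounds go back to \cite{KSS}, \cite{AR} and \cite{ARS}. Beretta, Francini and Vessella \cite{BFV} proved them for two classes of complex admittivities, with $D$ merely measurable and possibly touching $\der\om$. More general complex backgrounds were later treated in \cite{CNW} and \cite{FVW}, for interior inclusions which satisfy a fatness condition. Our purpose is to prove the two main theorems of \cite{BFV} more simply. We keep the two stages common to all these papers:
\begin{itemize}
\item comparison of $|\dw|$ with $\int_D|\nabla u_0|^2$, where $u_0$ is the potential in the absence of $D$;
\item comparison of $\int_D|\nabla u_0|^2$ with $|D|$.
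\end{itemize}

The first stage will follow from a single energy identity. The difficulty lies in the second. There, following \cite{GL} and \cite{ARS}, the proof in \cite{BFV} passes from a doubling inequality to a reverse H\"older inequality, and then invokes the theory of Muckenhoupt weights. The constants are controlled by two further quoted theorems, the three spheres inequality and the Lipschitz propagation of smallness \cite{AMR}. The later results of Logunov and Malinnikova \cite{LM1} on propagation of smallness from measurable sets are sharper, but they rest on deeper tools.

We use none of these results. We estimate the sublevel sets directly:
\begin{equation}\label{goal}
|\{|\nabla u_0|<t\}|\leq Ct^\alpha .
\end{equation}
By doubling and H\"older continuity, every small cube contains a subcube of proportional size on which $|\nabla u_0|$ is at least half of its maximum. Discarding these subcubes repeatedly gives \eqref{goal} locally, provided that $|\nabla u_0|$ is not small at one point. In turn, \eqref{goal} in one cube supplies such a point in every overlapping cube, so the estimate spreads through $\om$. The first point is found by inserting an explicit test function in the Neumann problem.

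Some form of strong unique continuation is unavoidable, since for small balls $D$ the theorems say that $\nabla u_0$ vanishes to finite order. We therefore prove the doubling inequality in full. The only facts that we quote are interior elliptic regularity and basic properties of Lipschitz domains.

Several of the devices are known. The energy identity is one of those in \cite{BFV}. The count of cubes is the classical bound for the size of a porous set, and a subdivision of this kind is applied to the solution itself, rather than to its gradient, in \cite{LM2}. The doubling inequality is due to Garofalo and Lin \cite{GL}. We derive it from a weighted form of Almgren's frequency, as in \cite{Ku}, \cite{Z} and \cite{D}. The idea that the frequency of the current limits the energy near $\der\om$ comes from \cite{ARS} and \cite{AMR}. At the boundary we reflect, as \cite{BFV} does following \cite{AE}, and we obtain the chart from a regularized normal, as in \cite{BM}.

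Section \ref{sec2} contains the assumptions and the statements, and Section \ref{sec3} the energy bounds. The local form of \eqref{goal} is proved in Section \ref{sec4} and the main theorems in Section \ref{sec5}. The Appendix (Section \ref{sec6}) contains the proof of the doubling inequality.

\section{Main results}\label{sec2}
\subsection{Notation and main assumptions}
We write $x=(x',x_n)$ with $x'\in\RR^{n-1}$. Open balls in $\RR^n$ and $\RR^{n-1}$ are denoted by $B_r(x)$ and $B'_r(x')$, and $Q_r(x)=x+[-r,r]^n$. The center is omitted when it is the origin. We set $\om_d=\{x\in\om:\dist(x,\der\om)>d\}$. The product $z\cdot w$ on $\CC^n$ is bilinear. All constants may depend on $n$.

\begin{definition}\label{def}
Let $k\in\{0,1\}$. The boundary $\der\om$ is of class $C^{k,1}$ with constants $r_0,M_0$ if each of its points is the origin of Cartesian coordinates in which $\om$ coincides with $\{x_n>\psi(x')\}$ inside $B'_{r_0}\times(-M_0r_0,M_0r_0)$. Here $\psi\in C^{k,1}(B'_{r_0})$ satisfies $\psi(0)=0$, $\nabla\psi(0)=0$ if $k=1$, and $\sum_{j=0}^{k+1}r_0^j\|D^j\psi\|_{L^\infty}\leq M_0r_0$.
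\end{definition}

The assumptions are labelled as in \cite{BFV}.

\smallskip
\noindent{\bf (H1)} \emph{The body.} $\om$ is a bounded domain with $|\om|\leq M_1r_0^n$. Its boundary is connected and of class $C^{0,1}$ with constants $r_0$ and $M_0\geq1$.

\smallskip
\noindent{\bf (H2)} \emph{The inclusion.} $D\subset\overline\om$ is measurable, and either

{\bf (H2a)} $\dist(D,\der\om)\geq d_0>0$, or

{\bf (H2b)} $D\cap B_{r_1}(P)=\emptyset$ for some $P\in\der\om$ and $r_1\in(0,r_0]$.

\smallskip
\noindent{\bf (H3)} \emph{The coefficients.} Let $c_0\in(0,1]$ and $\mu_0,L>0$. For $j=0,1$ the functions $\gamma_j=\sigma_j+i\epsilon_j$ satisfy $\sigma_j\geq c_0$ and $|\gamma_j|\leq c_0^{-1}$ in $\om$, and either

{\bf (H3i)} $\gamma_0,\gamma_1$ are constants and $|\gamma_0-\gamma_1|=\mu_0$, or

{\bf (H3ii)} $\epsilon_0\equiv0$, $\sigma_0$ has Lipschitz constant at most $L/r_0$, and one of the inequalities
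\[
\epsilon_1\geq\mu_0,\qquad \epsilon_1\leq-\mu_0,\qquad \sigma_1-\sigma_0\geq\mu_0
\]
holds throughout $D$.

\smallskip
\noindent{\bf (H4)} \emph{The current.}

{\bf (H4a)} $h\in H^{-1/2}(\der\om)$ is complex valued, $h\neq0$ and $\int_{\der\om}h=0$.

{\bf (H4b)} In addition, $\supp h\subset\overline{B_{r_1/2}(P)}$, with $P$ and $r_1$ as in {\bf (H2b)}.

\begin{rem}
In \cite{BFV} the first two alternatives of {\bf (H3ii)} are written as $|\epsilon_1|\geq\mu_0$. The proof given there uses that $\epsilon_1$ has constant sign, and the one dimensional example there describes the condition in this way. Section \ref{example} shows that the upper estimate is false otherwise.
\end{rem}

The frequency of $h$ is
\[
F(h)=\frac{\|h\|_{H^{-1/2}(\der\om)}}{\|h\|_{H^{-1}(\der\om)}},
\]
where $H^{-s}(\der\om)$ is the dual of $H^s(\der\om)$ and the norms are computed with $r_0$ as the unit of length. The potentials $u_0,u_1\in H^1(\om)$ are determined, up to irrelevant additive constants, by
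\begin{equation}\label{weak}
\int_\om\gamma_0\nabla u_0\cdot\nabla\overline\varphi=\int_\om\gamma\nabla u_1\cdot\nabla\overline\varphi=\int_{\der\om}h\overline\varphi\qquad\text{for all }\varphi\in H^1(\om).
\end{equation}

\subsection{The main theorems}
Let $W_j=\int_{\der\om}h\overline u_j$ and $\dw=W_1-W_0$. The first theorem concerns interior inclusions.

\begin{theo}\label{T1}
Assume {\bf (H1)}, {\bf (H2a)}, {\bf (H3)} and {\bf (H4a)}. Then
\begin{equation}\label{main}
C_1\left|\frac{\dw}{W_0}\right|\leq\frac{|D|}{|\om|}\leq C_2\left|\frac{\dw}{W_0}\right|^{1/p}.
\end{equation}
The constant $C_1>0$ depends only on $c_0,\mu_0,M_0,M_1,L$ and $d_0/r_0$. The constants $C_2$ and $p>1$ depend only on these quantities and on $F(h)$.
\end{theo}

The second allows $D$ to reach the boundary.

\begin{theo}\label{T2}
Assume {\bf (H1)}, {\bf (H2b)}, {\bf (H3)} and {\bf (H4b)}, and let $\der\om$ be of class $C^{1,1}$ with constants $r_0,M_0$. Then \eqref{main} holds, with $r_1/r_0$ in place of $d_0/r_0$ in the dependence of the constants.
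\end{theo}

\section{Energy bounds}\label{sec3}
\subsection{An energy identity}
Put $w=u_1-u_0$. By \eqref{weak}, for all $\varphi\in H^1(\om)$,
\begin{align}
\int_\om\gamma_0\nabla w\cdot\nabla\overline\varphi&=\int_D(\gamma_0-\gamma_1)\nabla u_1\cdot\nabla\overline\varphi,\label{w1}\\
\int_\om\gamma\nabla w\cdot\nabla\overline\varphi&=\int_D(\gamma_0-\gamma_1)\nabla u_0\cdot\nabla\overline\varphi.\label{w0}
\end{align}

\begin{lem}
Under {\bf (H3)},
\begin{equation}\label{id}
|\dw|=\left|\int_\om\gamma_0|\nabla w|^2+\int_D(\gamma_1-\gamma_0)|\nabla u_1|^2\right|.
\end{equation}
\end{lem}
\begin{proof}
We have $\dw=\int_\om\gamma_0\nabla u_0\cdot\nabla\overline w$. In both cases of {\bf (H3)}, $\overline\gamma_0/\gamma_0$ is a constant of modulus one. Conjugation therefore gives $|\dw|=|\int_\om\gamma_0\nabla w\cdot\nabla\overline u_0|$. Now write $u_0=u_1-w$ and use \eqref{w1} with $\varphi=u_1$.
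\end{proof}

\subsection{The constant and the variable case}
\begin{prop}\label{energy}
Under {\bf (H3)} there are $K_1,K_2>0$, depending only on $c_0$ and $\mu_0$, such that
\[
K_1|\dw|\leq\int_D|\nabla u_0|^2\leq K_2|\dw|.
\]
\end{prop}
\begin{proof}
The real parts of \eqref{w1} and \eqref{w0} with $\varphi=w$ give
\begin{equation}\label{wb}
\|\nabla w\|_{L^2(\om)}\leq2c_0^{-2}\|\nabla u_j\|_{L^2(D)},\qquad j=0,1.
\end{equation}
Hence each of the two norms $\|\nabla u_j\|_{L^2(D)}$ is at most $1+2c_0^{-2}$ times the other, and it suffices to compare $|\dw|$ with $Y=\int_D|\nabla u_1|^2$. By \eqref{id} and \eqref{wb}, $|\dw|\leq CY$. For the converse we may assume $Y>0$.

Under {\bf (H3ii)}, the real or the imaginary part of the sum in \eqref{id} gives $|\dw|\geq\mu_0Y$.

Under {\bf (H3i)}, write $\int_\om|\nabla w|^2=\tau^2Y$ with $\tau\geq0$. Then $\tau|\gamma_0|\leq\mu_0$, by \eqref{w1} with $\varphi=w$. Using first the triangle inequality and then the real part, we get
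\[
\frac{|\dw|}{Y}=|\gamma_1-\gamma_0+\tau^2\gamma_0|\geq\max\big\{\mu_0(1-\tau),\ \sigma_1-(1-\tau^2)\sigma_0\big\}.
\]
If $\tau\leq1-c_0^2/4$, the first entry is at least $\mu_0c_0^2/4$. Otherwise $1-\tau^2\leq c_0^2/2$, and the second entry is at least $c_0/2$.
\end{proof}

\subsection{A two dimensional example}\label{example}
This example, a neutral coated disk of the classical type, serves only to explain the sign condition in {\bf (H3ii)}. Let $\om=B_2\subset\RR^2$, $D=B_1$, $\gamma_0=1$ and $u_0=x_1$. Let $\gamma_1=(9+7i)/10$ for $|x|^2<1/2$ and $\gamma_1=(1-i)/2$ elsewhere, so that $|\epsilon_1|\geq1/2$. Then
\[
u_1=\begin{cases}(1-\frac i2)x_1,&|x|^2\leq\frac12,\\[1pt]
\big(1+\frac i2-\frac{i}{2|x|^2}\big)x_1,&\frac12\leq|x|^2\leq1,\\[1pt]
x_1,&|x|\geq1.\end{cases}
\]
Indeed, this function is continuous and piecewise harmonic. Its radial flux equals $\frac{5+i}{4}\frac{x_1}{|x|}$ on both sides of the inner circle and $x_1$ on both sides of the unit circle. Thus $\dw=0$, although $|D|>0$.

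\section{Main tool: a quantitative estimate of sublevel sets}\label{sec4}
In this section $0<s\leq1$, $\Lambda\geq1$, and $A$ is a real symmetric matrix function on a cube $Q_s(x_0)$ such that
\begin{equation}\label{A}
\Lambda^{-1}Id\leq A(x)\leq\Lambda\,Id,\qquad|A(x)-A(y)|\leq\Lambda|x-y|.
\end{equation}
We consider a complex valued $H^1$ solution $v$ of $\dv(A\nabla v)=0$ in the interior of this cube, and we set
\[
S(x,r)=\sup_{Q_r(x)}|\nabla v|,\qquad\kappa=4\sqrt{n\Lambda},\qquad\rho=\frac1{16\kappa^2}.
\]
We recall the standard interior estimates \cite[Chapter 8]{GT}, which apply to $\Re v$ and $\Im v$. One has $v\in H^2_{loc}\cap C^{1,1/2}_{loc}$ and, for $Q_{2r}(x)\subset Q_s(x_0)$,
\begin{equation}\label{reg}
\begin{split}
S(x,r)+r^{1/2}[\nabla v]_{C^{1/2}(Q_r(x))}&\leq Cr^{-1-n/2}\inf_{c\in\CC}\|v-c\|_{L^2(Q_{2r}(x))}\\
&\leq Cr^{-n/2}\|\nabla v\|_{L^2(Q_{2r}(x))},
\end{split}
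\end{equation}
where $C$ depends only on $\Lambda$. The second line is the Poincar\'e inequality.

\begin{theo}[Doubling inequality]\label{doubling}
Let $Q_s(x_0)=Q_1$. Suppose that $\int_{Q_1}|\nabla v|^2\leq1$ and $S(0,\rho)\geq\eta>0$. There is $K\geq2$, depending only on $\Lambda$ and $\eta$, such that
\begin{equation}\label{doub}
S(x,2r)\leq KS(x,r)\qquad\text{for }x\in Q_\rho,\ 0<r\leq\rho.
\end{equation}
\end{theo}

The proof is in the Appendix. We use the theorem only through the following consequence. It is important that $\rho$ does not depend on $\eta$.

\begin{lem}\label{local}
Suppose that $\int_{Q_s(x_0)}|\nabla v|^2\leq1$ and that $|\nabla v|\geq\eta>0$ at some point of $Q_{\rho s}(x_0)$. There are $C,\alpha>0$, depending only on $\Lambda$, $s$ and $\eta$, such that
\begin{equation}\label{loc}
|\{x\in Q_{\rho s}(x_0):|\nabla v(x)|<t\}|\leq Ct^\alpha\qquad\text{for all }t>0.
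\end{equation}
\end{lem}
\begin{proof}
Replacing $v$ by $s^{n/2-1}v(x_0+sx)$ and $\eta$ by $s^{n/2}\eta$, we may assume that $Q_s(x_0)=Q_1$. For every cube $Q=Q_r(x)\subset Q_\rho$, \eqref{reg} and \eqref{doub} give
\[
r^{1/2}[\nabla v]_{C^{1/2}(Q)}\leq CS(x,2r)\leq CKS(x,r).
\]
Divide $Q$ into $2^{jn}$ equal cubes, its children. We fix $j\geq1$, depending only on $\Lambda$ and $K$, so large that $\nabla v$ oscillates by at most $S(x,r)/2$ on each child. One child contains a point where $|\nabla v|=S(x,r)$, and so
\[
|\nabla v|\geq\tfrac12S(x,r)\quad\text{on one of the children of }Q.
\]

Start with $Q_\rho$, which is generation $0$, and subdivide repeatedly. A cube $Q_r(x)$ of generation $l$ has $r=2^{-jl}\rho$. Since $Q_{2\rho}(x)\supset Q_\rho$, \eqref{doub} gives $S(x,r)\geq K^{-jl-1}\eta$. Put $t_k=\frac12\eta K^{-jk}$. Then the set $E_k=\{x\in Q_\rho:|\nabla v|<t_k\}$ misses one child of every cube of generation $l<k$. It is therefore covered by $(2^{jn}-1)^k$ cubes of generation $k$, and
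\[
|E_k|\leq(1-2^{-jn})^k|Q_\rho|=(t_k/t_0)^\alpha|Q_\rho|,
\]
where $\alpha>0$ is defined by $K^{-j\alpha}=1-2^{-jn}$. This proves \eqref{loc} for $t_{k+1}<t\leq t_k$, with $C=t_1^{-\alpha}|Q_\rho|$. For $t>t_0$ the same bound is trivial.
\end{proof}

\section{Proof of the main results}\label{sec5}
We rescale so that $r_0=1$. We also multiply $h$ by a constant so that $u=u_0$ satisfies
\begin{equation}\label{norm}
\int_\om|\nabla u|^2=1,\qquad\text{and hence}\qquad c_0\leq|W_0|\leq c_0^{-1}.
\end{equation}
This changes neither $F(h)$ nor the ratios in \eqref{main}. In both cases of {\bf (H3)} we have $\dv(a\nabla u)=0$ with $a=|\gamma_0|$, and $a\,Id$ satisfies \eqref{A} with $\Lambda=\max\{c_0^{-1},L\}$. We call $c_0,L,M_0,M_1$ the \emph{data}.

We use three standard consequences of {\bf (H1)}, with constants depending only on $M_0$ and $M_1$.
\begin{itemize}
\item[(a)] For $z\in\der\om$ and $0<r\leq1$, the set $\om\cap B_r(z)$ contains a ball of radius $cr$. In particular $|\om|$ is bounded below, and an $r$-separated subset of $\der\om$ has at most $Cr^{-n}$ points.
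\item[(b)] For $\varphi\in H^1(\om)$, $\inf_{c\in\CC}\|\varphi-c\|_{H^{1/2}(\der\om)}\leq C\|\nabla\varphi\|_{L^2(\om)}$, by the trace and Poincar\'e inequalities.
\item[(c)] There is $d_*>0$ such that $\om_d$ is connected for $0<d<d_*$ \cite[Proposition 5.5]{ARRV}.
\end{itemize}
We also note two properties of a bound $|\{x\in E:|\nabla u|<t\}|\leq Ct^\alpha$ on a set $E\subset\om$. It passes to finite unions, with the smallest exponent, because only $t\leq1$ matters. Moreover, it implies that
\begin{equation}\label{point}
\text{every ball $B\subset E$ contains a point where }|\nabla u|\geq\Big(\frac{|B|}{2C}\Big)^{1/\alpha}.
\end{equation}

\begin{prop}\label{interior}
Assume {\bf (H1)}, {\bf (H3)} and {\bf (H4a)}. Let $d>0$ and $E=\om_d$. Then
\begin{equation}\label{both}
|\nabla u|\leq C_0\ \text{ in }E,\qquad|\{x\in E:|\nabla u|<t\}|\leq Ct^\alpha\ \text{ for all }t>0.
\end{equation}
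Here $C_0$ depends only on the data and $d$, while $C,\alpha>0$ depend also on $F(h)$.
\end{prop}
\begin{proof}
The first bound follows from \eqref{reg} and \eqref{norm}. In proving the second we are free to decrease $d$, and we assume $d<\min\{1/2,d_*\}$.

\emph{A point where $|\nabla u|$ is not small.} Let $\{z_j\}$ be a maximal $\frac14$-separated subset of $\der\om$. Choose $\chi_j\in C_c^\infty(B_{1/2}(z_j))$ with $|\chi_j|+|\nabla\chi_j|\leq C$ and $\sum_j\chi_j=1$ on $\der\om$. Let $\|\varphi\|_{H^1(\der\om)}=1$. In the coordinates of Definition \ref{def} at $z_j$, put $\varphi_j(x)=\varphi(x',\psi(x'))$. Then $\tilde\varphi=\sum_j\chi_j\varphi_j\in H^1(\om)$ has trace $\varphi$. Each $\varphi_j$ is independent of $x_n$, and $0<x_n-\psi(x')\leq(1+M_0)d$ on $B_{1/2}(z_j)\cap(\om\setminus\om_d)$. By Fubini's theorem,
\[
\int_\om|\nabla\tilde\varphi|^2\leq C,\qquad\int_{\om\setminus\om_d}|\nabla\tilde\varphi|^2\leq Cd.
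\]
Insert $\tilde\varphi$ in \eqref{weak}, split $\om$ into $\om_d$ and $\om\setminus\om_d$, and take the supremum over $\varphi$. This gives $\|h\|_{H^{-1}(\der\om)}\leq C(\|\nabla u\|_{L^2(\om_d)}+\sqrt d)$. On the other hand, $c_0\leq|W_0|\leq C\|h\|_{H^{-1/2}(\der\om)}$ by (b). Hence
\[
1\leq C'F(h)\big(\|\nabla u\|_{L^2(\om_d)}+\sqrt d\,\big),
\]
where $C'$ depends only on the data. Decrease $d$ so that $C'F(h)\sqrt d\leq1/2$. Then $|\nabla u|\geq(2C'F(h)\sqrt{M_1})^{-1}$ at some point of $\om_d$.

\emph{From a ball to its neighbours.} Let $s=d/\sqrt n$ and $\ell=\rho s/3$. Let $x_1,\dots,x_J$ be a maximal $\ell$-separated subset of $\om_d$. Then $Q_s(x_j)\subset\om$, $J\leq C\ell^{-n}$, and the balls $B_\ell(x_j)$ cover $\om_d$. One of them contains the point just found, and Lemma \ref{local} gives the sublevel bound on that ball.

Suppose that the bound holds on $B_\ell(x_j)$ and that this ball meets $B_\ell(x_k)$. Then $B_\ell(x_j)\subset Q_{\rho s}(x_k)$. So \eqref{point} supplies the hypothesis of Lemma \ref{local} on $Q_s(x_k)$, and the bound holds on $B_\ell(x_k)$, with new constants determined by the old ones, $\Lambda$ and $s$. Since $\om_d$ is connected, every ball is reached in at most $J$ steps. Summing over the balls completes the proof.
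\end{proof}

\begin{prop}\label{boundary}
Under the hypotheses of Theorem \ref{T2}, \eqref{both} holds for $E=\om\setminus B_{r_1}(P)$. Here $C_0$ depends only on the data and $r_1$, while $C,\alpha>0$ depend also on $F(h)$.
\end{prop}
\begin{proof}
Fix $z\in\Sigma:=\der\om\setminus B_{3r_1/4}(P)$ and take the coordinates of Definition \ref{def}, with $z=0$. The ball $B_{r_1/4}$ does not meet $\supp h$.

\emph{The chart.} Let $V(y')=(-\nabla\psi(y'),1)$, a Lipschitz normal field. Fix $\zeta\in C_c^\infty(B'_1)$ with $\int\zeta=1$, and define for $|y|<1/2$
\[
\Phi(y)=(y',\psi(y'))+y_n\int V(y'+y_n\xi)\,\zeta(\xi)\,d\xi.
\]
Differentiation, followed by integration by parts in $\xi$, gives
\begin{align*}
\der_i\Phi&=\der_i(y',\psi(y'))-\int V(y'+y_n\xi)\,\der_i\zeta\,d\xi\qquad(i<n),\\
\der_n\Phi&=\int V(y'+y_n\xi)\,\big(\zeta-\dv(\xi\zeta)\big)\,d\xi.
\end{align*}
Thus $D\Phi$ is Lipschitz, with a constant depending only on $M_0$. On $\{y_n=0\}$ the vector $\der_n\Phi=V$ is orthogonal to $\der_i\Phi=\der_i(y',\psi)$ for $i<n$. Also $\Phi(0)=0$ and $D\Phi(0)=Id$.

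Choose $s>0$, depending only on $M_0$ and $r_1$, so small that on $Q_s$ we have $|D\Phi-Id|\leq1/2$, $|\Phi|<r_1/4$ and $\der_n(\Phi_n-\psi(\Phi'))>0$. Then $\Phi$ is bi-Lipschitz on $Q_s$, $\Phi(y)\in\om$ exactly when $y_n>0$, and $\Phi(Q_l)\supset B_{l/2}$ for $l\leq s$.

\emph{The reflection.} On $Q_s^+=Q_s\cap\{y_n>0\}$ put
\[
v=u\circ\Phi,\qquad A=(a\circ\Phi)\,(\det D\Phi)\,(D\Phi^{\top}D\Phi)^{-1}.
\]
Extend them to $Q_s$ by $v(Ty)=v(y)$ and $A(Ty)=TA(y)T$, where $Ty=(y',-y_n)$. The entries that change sign are $A_{in}=A_{ni}$ with $i<n$, and they vanish on $\{y_n=0\}$ by the orthogonality above. Hence $A$ satisfies \eqref{A} on $Q_s$, with $\Lambda$ depending only on the data. For a test function $\varphi$ supported in the interior of $Q_s$,
\[
\int_{Q_s}A\nabla v\cdot\nabla\varphi=\int_\om a\nabla u\cdot\nabla\big[(\varphi+\varphi\circ T)\circ\Phi^{-1}\big]=0,
\]
by \eqref{weak}, because the function in brackets is supported in $B_{r_1/4}$. So $v$ is a solution in $Q_s$, and $\int_{Q_s}|\nabla v|^2\leq C$.

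\emph{Conclusion.} Let $\rho$ correspond to this $\Lambda$ and let $r=\rho s/2\leq r_1/4$. Then $r$ does not depend on $F(h)$, and $\om\cap B_r(z)\subset\Phi(Q^+_{\rho s})$. The first bound in \eqref{both} holds on $\om\cap B_r(z)$ by \eqref{reg} for $v$. By (a), this set contains a ball of radius $cr/2$ which lies in $\om_{cr/2}$. Proposition \ref{interior} and \eqref{point} give a point of that ball where $|\nabla u|$ is bounded below in terms of the data, $r_1$ and $F(h)$. Lemma \ref{local}, applied to a fixed multiple of $v$, now gives the second bound in \eqref{both} on $\om\cap B_r(z)$.

Finally, let $z$ run through a maximal $\frac r2$-separated subset of $\Sigma$. It has at most $Cr^{-n}$ points, and the sets $\om\cap B_r(z)$ cover $E\setminus\om_{r/2}$. On $\om_{r/2}$ we apply Proposition \ref{interior}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Take $E=\om_{d_0/2}$ for the first theorem and $E=\om\setminus B_{r_1}(P)$ for the second. Then \eqref{both} holds, and $D\subset E$ up to a null set. If $|D|=0$, then $\dw=0$. Otherwise choose $t$ with $Ct^\alpha=|D|/2$. Then $|\nabla u|\geq t$ on at least half of $D$, so that
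\[
\frac{|D|}{2}\Big(\frac{|D|}{2C}\Big)^{2/\alpha}\leq\int_D|\nabla u|^2\leq C_0^2|D|.
\]
By Proposition \ref{energy} and \eqref{norm}, the middle term is comparable to $|\dw/W_0|$, with constants depending only on $c_0$ and $\mu_0$. Since $|\om|$ is bounded above and below in terms of $M_0$ and $M_1$, we obtain \eqref{main} with $p=1+2/\alpha$.
\end{proof}

\section{Appendix}\label{sec6}
\begin{proof}[Proof of Theorem \ref{doubling}]
Here $C$ and the constants in $O(\cdot)$ depend only on $\Lambda$. Move the given point of $Q_\rho$ to the origin, and write $S(r)=S(0,r)$ and $f=v-v(0)$. By the hypotheses and \eqref{reg},
\begin{equation}\label{start}
S(2\rho)\geq\eta,\qquad S(1/4)\leq C.
\end{equation}
With $G=A(0)^{-1}$, define
\[
q=Gx\cdot x,\qquad m=\frac{A(x)Gx\cdot Gx}{q},\qquad X=\frac{A(x)Gx}{m}.
\]
We have $\Lambda^{-2}\leq m\leq\Lambda^2$. The formula $m-1=(A(x)-A(0))Gx\cdot Gx/q$ shows that $m$ is Lipschitz, with $m(0)=1$ and $|\nabla m|\leq C$. Hence $X=O(|x|)$ and $DX=Id+O(|x|)$. Moreover $X\cdot\nabla q=2q$ and $A\nabla q=2mX$. We write $Xf=X\cdot\nabla f$ and $e=A\nabla f\cdot\nabla\overline f$.

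For $0<r\leq R:=1/(4\kappa)=4\kappa\rho$, let $b=(1-q/r^2)_+$ and
\[
H(r)=r^{-n}\int m|f|^2\,b,\qquad I(r)=\frac{r^{2-n}}4\int e\,b^2.
\]
The weight $b$ is supported in $Q_{\kappa r}$ and is at least $3/4$ on $Q_{2r/\kappa}$. So \eqref{reg} and the mean value inequality give
\begin{equation}\label{HS}
C^{-1}r^2S(r/\kappa)^2\leq H(r)\leq Cr^2S(\kappa r)^2.
\end{equation}

We need two identities. Since $r\der_rb=-X\cdot\nabla b$, integration by parts gives
\begin{equation}\label{der}
r\frac{d}{dr}\int g\,b^k=\int\dv(gX)\,b^k\qquad(g\in W^{1,1}_{loc},\ k=1,2).
\end{equation}
Testing the equation with $\overline g\,b^2$ gives
\begin{equation}\label{test}
\frac{r^2}4\int(A\nabla f\cdot\nabla\overline g)\,b^2=\int m\,(Xf)\,\overline g\,b\qquad(g\in H^1_{loc}).
\end{equation}
Since $f\in H^2_{loc}$, the product rule yields
\begin{align*}
\dv(m|f|^2X)&=(n+O(|x|))\,m|f|^2+2m\,\Re\big(\overline f\,Xf\big),\\
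\dv(eX)&=(n-2+O(|x|))\,e+2\,\Re\big(A\nabla f\cdot\nabla\overline{Xf}\big).
\end{align*}
Insert these in \eqref{der}, and use \eqref{test} with $g=f$ and $g=Xf$ respectively. We obtain
\begin{equation}\label{HI}
rH'=2I+O(r)H,\qquad rI'=2r^{-n}\int m|Xf|^2\,b+O(r)I.
\end{equation}
By \eqref{test}, $I=r^{-n}\int m\,(Xf)\overline f\,b$. The Cauchy--Schwarz inequality therefore gives $rI'\geq2I^2/H-CrI$ wherever $H>0$. There the frequency $N=I/H\geq0$ satisfies $N'\geq-CN$, so $e^{Cr}N(r)$ is nondecreasing.

By \eqref{start} and \eqref{HS}, $H(R)\leq C$ and $H(R/2)\geq\eta^2/C$. As $r^nH$ is continuous and nondecreasing, the set where $H>0$ is an interval $(r_*,R]$ with $r_*<R/2$. Integrating the first formula in \eqref{HI} over $[R/2,R]$ and using the monotonicity, we find
\[
N(r)\leq C+C\log\frac{H(R)}{H(R/2)}\qquad\text{for }r_*<r\leq R/2.
\]
Thus $rH'\leq\beta H$ on $(r_*,R/2]$, with $\beta$ depending only on $\Lambda$ and $\eta$. This means that $r^{-\beta}H$ is nonincreasing there, which also forces $r_*=0$. For $r\leq\rho$ we have $2\kappa r\leq R/2$, and \eqref{HS} gives
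\[
r^2S(2r)^2\leq CH(2\kappa r)\leq C(2\kappa^2)^\beta H(r/\kappa)\leq C(2\kappa^2)^\beta r^2S(r)^2.
\]
This is \eqref{doub}.
\end{proof}

\end{document}
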